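\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of topological noetherianity]{A short proof of topological noetherianity for cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen, Eggermont and Snowden proved that the space of cubic forms in infinitely many variables is $\GL_\infty$-noetherian. We give a short, self-contained proof, consisting of one Taylor expansion, one minimal choice, and the Hilbert basis theorem. It applies without change to forms of any degree $d$, in characteristic zero or greater than $d$.
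\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d \ge 1$ and an algebraically closed field $\bk$ whose characteristic is zero or greater than $d$. The group $\GL_\infty$ acts on the space $P_d(\bk^\infty)$ of degree $d$ forms in infinitely many variables (see \S\ref{ss:note}). Derksen, Eggermont and Snowden \cite{DES} asked:

\begin{question} \label{mainques}
Do finitely many orbits of equations suffice to define each $\GL_\infty$-stable Zariski closed subset of $P_d(\bk^\infty)$?
\end{question}

Their main theorem says that they do when $d=3$, where our hypothesis on $\bk$ is exactly theirs: the characteristic is not $2$ or $3$. Draisma \cite{Dr} then treated all polynomial functors. Here we give a simpler proof of the theorem on cubics. Nothing in it is special to degree three, so we prove:

\begin{theorem} \label{mainthm}
Every $\GL_\infty$-stable closed subset of $P_d(\bk^\infty)$ is the common zero locus of finitely many orbits of polynomials.
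\end{theorem}

The only outside result in the proof is the Hilbert basis theorem. With the Nullstellensatz, we get the same statement for the scheme underlying $P_d(\bk^\infty)$ (Corollary~\ref{cor:spec}).

\subsection{Overview of proof} \label{ss:overview}

We use no notion of rank. Its place is taken by the following condition.

\begin{definition}
A tuple $g=(g_1,\ldots,g_m)$ of forms, of degrees $d_1,\ldots,d_m$, is {\bf $n$-dense} if the tuples $g\circ A$, for $A\colon \bk^n\to\bk^\infty$ linear, are Zariski dense in $P_{d_1}(\bk^n)\times\cdots\times P_{d_m}(\bk^n)$.
\end{definition}

If $g$ is not $n$-dense, then the tuples $g\circ A$ satisfy an equation. Expanding this equation at a point where its differential is non-zero, we find that one entry of $g$ can be traded for a bounded number of forms of lower degree.

A counterexample to Theorem~\ref{mainthm} would give forms $f_1,f_2,\ldots$, each separated by an equation from the orbits of all later ones. We write infinitely many of them as $f_j=\Phi_j(g^{(j)})$, where $\Phi_j$ is a polynomial and the tuples $g^{(j)}$ share a list of degrees, chosen as small as possible. By minimality, for each $n$ almost all of the $g^{(j)}$ are $n$-dense. An equation for the orbit of $f_j$ then becomes a condition on $\Phi_j$ alone. But the $\Phi_j$ lie in a single finite dimensional space, and the Hilbert basis theorem gives a contradiction.

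\subsection{Earlier proofs}

The proof in \cite{DES} splits into two cases according to q-rank (defined in \S\ref{sec:qrank}). Bounded q-rank is handled by Eggermont's noetherianity theorem in degree two \cite{Eg}. Unbounded q-rank requires an inverse limit of subvarieties of Grassmannians, a theorem on linear spaces in hypersurfaces, a degeneration that separates variables, the construction of spaces of quadrics of high rank, and a density theorem from \cite{Eg}. We need none of these.

Draisma's proof \cite{Dr} has an outer induction on the functor and an inner induction on its closed subsets, ordered by their projection to a smaller functor and the least degree of a new equation. The inductive step shifts the functor, inverts a derivative of the equation, embeds the resulting open set in a smaller functor, and transfers noetherianity back. This structure remains when his proof is specialized to cubics. We keep his idea of differentiating an equation of least degree, but apply it to one tuple at a time, so that the derivative is just a non-zero scalar. We have no open sets or embeddings to construct and no induction on closed subsets, and we never prove that an auxiliary infinite dimensional space is noetherian. Draisma's theorem is, of course, more general than Theorem~\ref{mainthm}.

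\subsection{Sources of the method}

The closest earlier work is that of Bik, Draisma and Eggermont \cite[\S 2]{BDE}, who adapted Draisma's technique to bound the strength of forms in a proper closed stable subset. Proposition~\ref{prop:taylor} is a version of their calculation for tuples, and the substitution in its proof is theirs. Writing the expansion out at a single point replaces their induction and their classification of covariants. In characteristic zero, results like Corollary~\ref{cor:trade} are known for all polynomial functors; see \cite[Theorem~4.2.5]{Bi} and \cite{BDDE}, and \cite{KZ} for forms. A dichotomy of this kind can also drive an inductive proof of noetherianity: see \cite{DE} for tuples of matrices, and compare \cite[Chapter~4]{Bi}.

Trading a form for forms of lower degree is the regularization process of Schmidt \cite{Sch} and Ananyan--Hochster \cite{AH}. Treating a whole sequence at once is in the spirit of the ultraproduct method of Erman--Sam--Snowden \cite{ESS}. Writing a point as $\Phi(g)$ with $g$ generic, and studying $\Phi$ in a finite dimensional space, is the idea behind the types of \cite{BDES1,BDES2}, where Draisma's theorem is taken as known. Our contribution is the argument of \S\ref{sec:proof}, which obtains noetherianity directly from these ideas. We are not aware of an earlier appearance of it.

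\subsection{Outline of paper}

The Taylor expansion is carried out in \S\ref{sec:dense}, and Theorem~\ref{mainthm} is deduced in \S\ref{sec:proof}. In \S\ref{sec:qrank}, which is not needed for the main theorem, we recover the quantitative result of \cite{DES} as well.

\subsection{Notation and terminology} \label{ss:note}

Put $\bk^\infty=\bigcup_n \bk^n$ and $\GL_\infty=\bigcup_n\GL_n(\bk)$. We write $P_e(\bk^n)$ for the space of homogeneous polynomials of degree $e$ in $x_1,\ldots,x_n$. A {\bf form} of degree $e$ is a function on $\bk^\infty$ whose restriction to each $\bk^n$ lies in $P_e(\bk^n)$. These make up the space $P_e(\bk^\infty)$, and $\bigoplus_e P_e(\bk^\infty)$ is a graded algebra of functions on $\bk^\infty$. Since $d!\neq 0$ in $\bk$, the space $P_d(\bk^\infty)$ is identified with the space $\Sym^d(\bk^\infty)^*$ of \cite{DES}: a functional $\varphi$ gives the form $v\mapsto\varphi(v^d)$.

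Let $R_n$ be the coordinate ring of $P_d(\bk^n)$, and let $R=\bigcup_n R_n$. For $F\in R_n$ and $f\in P_d(\bk^\infty)$ we put $F(f)=F(f|_{\bk^n})$. The closed subsets of $P_d(\bk^\infty)$ are the zero loci of subsets of $R$. ``Almost all'' means all but finitely many.

\section{Basic properties of tuples} \label{sec:dense}

We begin with the standard fact that an equation for an orbit survives arbitrary linear substitutions.

\begin{proposition} \label{prop:subst}
If $F\in R_n$ vanishes on the orbit of $f\in P_d(\bk^\infty)$, then $F(f\circ A)=0$ for every linear map $A\colon\bk^n\to\bk^\infty$.
\end{proposition}

\begin{proof}
The map $A$ lies in $\Hom(\bk^n,\bk^N)$ for some $N\ge n$. The polynomial $B\mapsto F(f\circ B)$ on this space vanishes at injective maps, as they extend to elements of $\GL_N$. Injective maps are dense, so the polynomial is zero.
\end{proof}

From now on, a {\bf tuple} is a finite list $g=(g_1,\ldots,g_m)$ of forms with specified degrees $d\ge d_1\ge\cdots\ge d_m\ge 1$; entries may be zero or repeated. We write $\bk[g]$ for the algebra they generate. The {\bf type} of $g$ is $\tau=(m_d,\ldots,m_1)$, where $m_e$ is the number of entries of degree $e$. Types are well-ordered by the lexicographic order. Put $P_\tau(\bk^n)=\prod_i P_{d_i}(\bk^n)$.

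Given a linear map $A\colon\bk^n\to\bk^\infty$, we can expand
\begin{equation} \label{eq:polar}
g_i(Ax+v)=g_i(Ax)+\sum_{|\alpha|<d_i} g_{i,\alpha}(v)\,x^\alpha \qquad (x\in\bk^n,\ v\in\bk^\infty),
\end{equation}
where $\alpha$ runs over multi-indices in $\mathbf{Z}_{\ge 0}^n$. Here $g_{i,\alpha}$ is a form of positive degree $d_i-|\alpha|$, and $g_{i,0}=g_i$. We call the $g_{i,\alpha}$ the {\bf polars} of $g$ along $A$.

\begin{proposition} \label{prop:taylor}
Suppose $g$ is not $n$-dense. Then there are an index $a$ and a linear map $A\colon\bk^n\to\bk^\infty$ such that $g_a$ is a polynomial in the other entries of $g$ and the polars of $g$ along $A$ of degree less than $d_a$.
\end{proposition}

\begin{proof}
Let $\tau$ be the type of $g$. Among the non-zero polynomials on $P_\tau(\bk^n)$ vanishing at every $g\circ A$, let $F$ have least degree. It is not constant, and in characteristic $p$ it is not a $p$th power, by minimality. As $\bk$ is perfect, $F$ therefore has a non-zero partial derivative. By minimality again, this derivative is non-zero at some $g\circ A$. Fix this $A$, and expand
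\begin{equation} \label{eq:taylor}
F(g\circ A+h)=\sum_{i=1}^m\lambda_i(h_i)+G(h) \qquad (h\in P_\tau(\bk^n)).
\end{equation}
Here the $\lambda_i$ are linear functionals, not all zero, and every monomial of $G$ has degree at least two in the coefficients of $h$. Among the indices with $\lambda_a\ne0$, choose $a$ with $e=d_a$ maximal. Since $e!\ne 0$ in $\bk$, the $e$th powers of linear forms span $P_e(\bk^n)$. We can thus choose $\ell\in P_1(\bk^n)$ with $\lambda_a(\ell^e)\ne0$.

For $v\in\bk^\infty$, consider the linear map $A_v(x)=Ax+\ell(x)v$. By \eqref{eq:polar}, we have $g\circ A_v=g\circ A+h$, where
\[
h_i=\sum_{|\alpha|<d_i} g_{i,\alpha}(v)\,x^\alpha\ell^{d_i-|\alpha|}\in P_{d_i}(\bk^n).
\]
With this $h$, the left side of \eqref{eq:taylor} is zero for all $v$. We compute the part of the right side that has degree $e$ in $v$. The term $\lambda_i(h_i)$ is zero if $d_i>e$, has degree less than $e$ if $d_i<e$, and contributes $\lambda_i(\ell^e)g_i(v)$ if $d_i=e$. The term $G(h)$ is a linear combination of products of two or more polars, so its part $\Psi$ of degree $e$ is a polynomial in the polars of degree less than $e$. We obtain
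\[
\sum_{d_i=e}\lambda_i(\ell^e)\,g_i+\Psi=0,
\]
and this can be solved for $g_a$.
\end{proof}

\begin{example}
Let $q$ be a quadric whose restrictions to planes all have discriminant zero, and suppose $q(u)=1$. Write $q(x_1u+x_2v)=x_1^2+b(v)x_1x_2+q(v)x_2^2$. The proof, with $F$ the discriminant, $Ax=x_1u$ and $\ell=x_2$, gives the familiar identity $q=b^2/4$.
\end{example}

\begin{corollary} \label{cor:trade}
Given a type $\tau$ and $n\ge1$, there is a finite set $S$ of types smaller than $\tau$ with the following property: if $g$ has type $\tau$ and is not $n$-dense, then $\bk[g]\subset\bk[g']$ for some tuple $g'$ with type in $S$.
\end{corollary}

\begin{proof}
With $a$ and $A$ as in Proposition~\ref{prop:taylor}, form $g'$ from $g$ by deleting $g_a$ and inserting $g_{i,\alpha}$ for every pair $(i,\alpha)$ with $0<d_i-|\alpha|<d_a$. Then $\bk[g]\subset\bk[g']$. The type of $g'$ is smaller than $\tau$, and depends only on $\tau$, $n$ and $d_a\in\{1,\ldots,d\}$.
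\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $Z$ is closed and stable, but is not defined by finitely many orbits. Recursively choose a common zero $f_j\notin Z$ of the orbits of $F_1,\ldots,F_{j-1}$, and then $F_j\in R$ vanishing on $Z$ but not at $f_j$. Thus
\begin{equation} \label{eq:bad}
F_i(f_i)\ne0, \quad\text{and $F_i$ vanishes on the orbit of $f_j$ for all $j>i$.}
\end{equation}

{\it Step 1.} Let $\tau$ be the least type such that, for all $j$ in some infinite set $J$, we have $f_j\in\bk[g^{(j)}]$ for a tuple $g^{(j)}$ of type $\tau$. Such types exist, since $f_j\in\bk[f_j]$. Fix $J$ and the $g^{(j)}$. For each $n$, the tuple $g^{(j)}$ is $n$-dense for almost all $j\in J$. Indeed, if infinitely many were not, then Corollary~\ref{cor:trade} and the pigeonhole principle would give a single smaller type that serves for infinitely many $j$.

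{\it Step 2.} Let $d_1,\ldots,d_m$ be the degrees in a tuple of type $\tau$. Let $E$ be the degree $d$ part of $\bk[y_1,\ldots,y_m]$, where $y_s$ has degree $d_s$. This is a finite dimensional vector space. For $j\in J$, write $f_j=\Phi_j(g^{(j)})$ with $\Phi_j\in E$. The Zariski closures of the sets $\{\Phi_j : j\in J,\ j\ge i\}$ decrease with $i$. By the Hilbert basis theorem, they are constant from some $i\in J$ onwards. Fix this $i$. Then a polynomial on $E$ that vanishes at $\Phi_j$ for almost all $j\in J$ also vanishes at $\Phi_i$.

{\it Step 3.} Choose $n$ with $F_i\in R_n$. For $j\in J$ with $j>i$, Proposition~\ref{prop:subst} and \eqref{eq:bad} give
\[
F_i\bigl(\Phi_j(g^{(j)}\circ A)\bigr)=F_i(f_j\circ A)=0
\]
for every linear map $A\colon\bk^n\to\bk^\infty$. By Step~1, it follows that for almost all $j\in J$ we have $F_i(\Phi_j(h))=0$ for \emph{every} $h\in P_\tau(\bk^n)$. Take $h=g^{(i)}|_{\bk^n}$. By Step~2, the polynomial $\Phi\mapsto F_i(\Phi(h))$ on $E$ vanishes at $\Phi_i$. But its value there is $F_i(f_i)$, which contradicts \eqref{eq:bad}.
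\end{proof}

In \cite{DES}, the space $P_d(\bk^\infty)$ is identified with $\Spec(R)$. The theorem also holds in that sense:

\begin{corollary} \label{cor:spec}
Every $\GL_\infty$-stable radical ideal $I\subset R$ is the radical of an ideal generated by finitely many orbits.
\end{corollary}

\begin{proof}
By Theorem~\ref{mainthm}, it is enough to show that a stable radical ideal $I$ is determined by its zero locus in $P_d(\bk^\infty)$. Given $F\in R_n$ outside $I$, we must therefore find a zero of $I$ at which $F$ does not vanish. The Nullstellensatz gives a zero $f\in P_d(\bk^n)$ of $I\cap R_n$ with $F(f)\ne0$. Regard $f$ as a form on $\bk^\infty$ involving only $x_1,\ldots,x_n$. Let $G\in I\cap R_N$, with $N\ge n$. Scaling $x_{n+1},\ldots,x_N$ by $t\in\bk^\times$ transforms $G$ into an element $\sum_{s\ge0}t^sG_s$ of $I$, where $G_0\in R_n$ and $G_0(f)=G(f)$. As $\bk$ is infinite, each $G_s$ lies in $I$. Hence $G(f)=G_0(f)=0$.
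\end{proof}

\begin{remark}
The same proof shows that $P_{e_1}(\bk^\infty)\times\cdots\times P_{e_r}(\bk^\infty)$ is $\GL_\infty$-noetherian for $1\le e_1,\ldots,e_r\le d$. In Step~1, require every entry of $f_j$ to lie in $\bk[g^{(j)}]$. In Step~2, let $E$ be the product of the parts of $\bk[y_1,\ldots,y_m]$ of degrees $e_1,\ldots,e_r$.
\end{remark}

\section{A bound on q-rank} \label{sec:qrank}

Following \cite{DES}, the {\bf q-rank} of a cubic $f$ is the least $r\le\infty$ such that $f$ is a sum of $r$ products of a linear form and a quadric. The quantitative theorem of \cite[\S 1.1]{DES} states that the orbit closure of $f$ surjects onto $P_3(\bk^n)$ once the q-rank is exponentially large in $n$. The estimate in \cite[\S 2]{BDE} lowers the threshold to $n+\binom{n+1}{2}$. Proposition~\ref{prop:taylor} gives essentially the same bound:

\begin{proposition}
Let $N\le\infty$, and let $f\in P_3(\bk^N)$ have q-rank greater than $\binom{n+1}{2}$. Then the closure of the $\GL_N$-orbit of $f$ surjects onto $P_3(\bk^n)$.
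\end{proposition}

\begin{proof}
Regard $f$ as a form on $\bk^\infty$. This changes neither its q-rank nor the set of cubics $f\circ A$. If $f$ were not $n$-dense, it would be a polynomial in its linear and quadratic polars along some $A$, by Proposition~\ref{prop:taylor}. A product of these that has degree three has a linear factor, and there are $\binom{n+1}{2}$ linear polars. This contradicts the hypothesis, so $f$ is $n$-dense.

The q-rank is at most $N$, so $n\le N$. Let $\pi\colon\bk^N\to\bk^n$ be the coordinate projection, and let $Y$ be the closed set of those $h\in P_3(\bk^n)$ for which $h\circ\pi$ lies in the orbit closure of $f$. Then $Y$ contains $f\circ A$ for every $A\colon\bk^n\to\bk^N$. For finite $N$ this holds because $\GL_N$ is dense in the space of matrices, and for $N=\infty$ it follows from Proposition~\ref{prop:subst}. Thus $Y=P_3(\bk^n)$. Since $h\circ\pi$ restricts to $h$, the result follows.
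\end{proof}

\end{document}
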